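# Finite asymptotic dimension and $L^p$ Roe algebras: a proof by shearing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Zhang and Zhou that the $K$-theory of the $L^p$ Roe algebra of a proper metric space of finite asymptotic dimension is independent of $p\in(1,\infty)$. The proof does not use the coarse Baum–Connes conjecture. Finite asymptotic dimension enters through one explicit homotopy, which translates each row of a matrix-valued function on $\mathbb R^m$ by a slowly varying amount. The same homotopy, together with one Eilenberg swindle, proves the $L^p$ coarse Baum–Connes conjecture for these spaces for all $p\in[1,\infty)$.

## 1. Introduction

Let $X$ be a proper metric space with a countable dense subset $X_0$. Bounded functions on $X$ act by multiplication on $\ell^p(X_0\times\mathbb N)$. An operator $T$ is *locally compact* if $1_KT$ and $T1_K$ are compact for every bounded $K\subset X$. Its *propagation* is the supremum of $d(x,y)$ over its nonzero matrix entries $T_{(x,m),(y,n)}$. The Roe algebra $B^p(X)$ is the norm closure of the locally compact operators of finite propagation.

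We prove both main results of Zhang and Zhou [ZZ, Theorems 1.1 and 1.2]. Bounded geometry is not assumed.

**Theorem A.** *If $X$ is a proper metric space of finite asymptotic dimension, then $K_*(B^p(X))\cong K_*(B^2(X))$ for every $p\in(1,\infty)$.*

**Theorem B.** *Such a space satisfies the $L^p$ coarse Baum–Connes conjecture for every $p\in[1,\infty)$.*

The conjecture is recalled in §5.

### Previous proofs

Yu [Y] proved Theorem B for $p=2$ using quantitative $K$-theory. Zhang and Zhou extended his controlled suspension, homotopy invariance and Mayer–Vietoris arguments to $L^p$. They deduced Theorem A by comparing localization algebras, by induction over the skeleta of nerves.

Wright [Wr] reproved Yu's theorem using $C_0$ coarse geometry. Wang, Wang, Zhang and Zhou [WWZZ] adapted this to prove Theorem B under bounded geometry. Bunke and Engel [BE] axiomatized Wright's argument as a comparison theorem for coarse homology theories, and Bunke [Bu] gave a simpler argument for assembly maps in that framework. To apply these results one must first construct the homology theories and verify their axioms.

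For spaces of bounded geometry, Wang, Xie, Yu and Zhu [WXYZ] used Bott–Dirac operators to prove a version of the conjecture assuming only a coarse embedding into some $\ell^q$. Guo, Luo and Wang [GLW] showed that this version agrees with that of [ZZ] for $1<p<\infty$.

The closest result in spirit to ours is Willett's vanishing theorem [Wi] for $C^*$-algebras that are approximately covered by two subalgebras. Its proof uses an approximate Mayer–Vietoris sequence.

### What is new

1. The passage from local to global (Theorem 2) is a single homotopy that handles all the pieces of a cover at once. It needs no quantitative $K$-theory, Mayer–Vietoris sequence, auxiliary coarse structure, or Lipschitz or coarse homotopy invariance.
2. The proof of Theorem A (§§2–4) uses no assembly map, localization algebra or nerve. For spaces of finite asymptotic dimension this answers [ZZ, Question 6.2], which asks for a proof avoiding the coarse Baum–Connes conjecture.
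3. We prove the local input, the computation of the $K$-theory of $\prod\mathcal K(\ell^p)$ (Proposition 4). A product formula of this kind is used without proof as the base of the induction in [ZZ, §5.4]. For $p\ne2$ it needs an argument, since the usual proof relies on polar decomposition.

### Tools

We use the standard properties of the $K$-theory of complex Banach algebras [Bl]: homotopy invariance, the six-term sequence, Bott periodicity, continuity under closures of directed unions, and additivity on orthogonal sums of homomorphisms. Homomorphisms are bounded, and products of algebras consist of bounded families. An algebra is *acyclic* if its $K$-theory vanishes. In §3 we also use the Riesz–Thorin theorem and Rosenthal's inequality.

A family of sets is *$r$-disjoint* if distinct members are at distance at least $r$. We use the following standard form of the definition of asymptotic dimension [BD]: $\operatorname{asdim}X\le m$ if, for every $r$, the space $X$ is covered by $m+1$ families, each uniformly bounded and $r$-disjoint.

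**Lemma 1.** *Let $\alpha:D\to A$ be a homomorphism. Let $v,v'$ be elements of a Banach algebra containing $A$ that multiply $A$ into itself on both sides. If $v'v\alpha(a)=\alpha(a)$ for all $a$, then $v\alpha v'$ is a homomorphism inducing the same map as $\alpha$ on $K$-theory.*

*Proof.* For $0\le\theta\le\pi/2$, the maps
$$a\mapsto\begin{pmatrix}\cos\theta\\ v\sin\theta\end{pmatrix}\alpha(a)\begin{pmatrix}\cos\theta& v'\sin\theta\end{pmatrix}$$
are homomorphisms into $M_2(A)$. They join $\alpha\oplus0$ to $0\oplus v\alpha v'$. ∎

## 2. The vanishing theorem

Let $X$ be a metric space. Let $Z$ be a countable set whose points have positive masses, and let $\pi:Z\to X$ be a map. Consider a product
$$E=\prod_{\lambda\in\Lambda}\mathcal B(L^{p_\lambda}(Z)),\qquad 1\le p_\lambda<\infty .$$
A function $g\in\ell^\infty(X)$ gives an element of $E$, namely multiplication by $g\circ\pi$. We say that $a\in E$ *joins $x$ to $y$* if some component of $a$ has a nonzero matrix entry at a position $(z,w)$ with $\pi z=x$ and $\pi w=y$. Its propagation is the supremum of the corresponding distances $d(x,y)$.

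An *algebra over $X$* is a closed subalgebra $A\subset E$ such that

* $A$ is stable under left and right multiplication by $\ell^\infty(X)$;
* the elements of finite propagation are dense in $A$.

Call a family $\mathcal U$ of subsets of $X$ *sparse* if it is uniformly bounded and $1$-disjoint. Let $A[\mathcal U]$ be the closed subalgebra of elements that only join points lying in a common member of $\mathcal U$. These block diagonal subalgebras have two elementary properties.

**(a)** $A[\mathcal U]\cap A[\mathcal V]=A[\mathcal W]$, where $\mathcal W$ is the sparse family of intersections $U\cap V$.

**(b)** Let $a,b$ be matrices over $A$ with $(1+a)^{-1}=1+b$. If $a$ has entries in $A[\mathcal U]$, then so does $b$. Indeed, $b$ commutes with each $1_U$, and the rows of $b=-a-ab$ vanish outside $\bigcup\mathcal U$.

**Theorem 2.** *Let $A$ be an algebra over a metric space $X$ of finite asymptotic dimension. If $A[\mathcal U]$ is acyclic for every sparse family $\mathcal U$, then $A$ is acyclic.*

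We need a standard commutator estimate.

**Lemma 3.** *Let $c\in A$, and let $g_n:X\to\mathbb C$ satisfy $|g_n|\le1$ and $\operatorname{Lip}(g_n)\to0$. Then $\|[g_n,c]\|\to0$.*

*Proof.* We may assume that the functions are real and that $c$ has propagation at most $R$, with $R>0$. Let $g$ be bounded, real and $L$-Lipschitz, with $L>0$, and put $\delta=LR$. Let $P_k$ be the indicator function of $\{k\delta\le g<(k+1)\delta\}$, and put $g'=\sum_k k\delta P_k$. Since $P_kcP_l=0$ for $|k-l|>1$,
$$[g',c]=\delta\sum_kP_{k+1}cP_k-\delta\sum_kP_{k-1}cP_k .$$
Each sum has norm at most $\|c\|$, because its blocks occupy disjoint rows and disjoint columns. As $|g-g'|\le\delta$, we get $\|[g,c]\|\le4LR\|c\|$. ∎

*Proof of Theorem 2.* Fix $m\ge\max(1,\operatorname{asdim}X)$. We show that $K_1(C_0(\mathbb R^m,A))=0$. Since $m$ may have either parity, the theorem then follows from Bott periodicity. We suppress matrix sizes.

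Represent a class by an invertible $1+a$. By approximation, we may assume that $a$ is smooth and compactly supported, and that all $a(t)$ have propagation at most some $R$. After rescaling $t$, the support of $a$ lies in $Q=(-\frac12,\frac12)^m$. The inverse is $1+b$, with $b$ smooth and supported in $Q$.

**Step 1: shearing.** A function $c\in C_c^\infty(\mathbb R^m,A)$ can be written as $c(t)=\int e^{i\xi\cdot t}\,\hat c(\xi)\,d\xi$ with $\hat c$ integrable. For a bounded map $h:X\to\mathbb R^m$, define
$$c^h(t)=\int e^{i\xi\cdot t}\,e^{-i\xi\cdot h}\,\hat c(\xi)\,d\xi\ \in A,$$
where $e^{-i\xi\cdot h}\in\ell^\infty(X)$. In terms of matrix entries,
$$c^h(t)_{zw}=c\bigl(t-h(\pi z)\bigr)_{zw}.\tag{1}$$
Thus $c^h\in C_c(\mathbb R^m,A)$. By dominated convergence, $s\mapsto c^{sh}$ is norm continuous.

Since $\widehat{ab}=\hat a*\hat b$,
$$\bigl(a^hb^h-(ab)^h\bigr)(t)=\iint e^{i(\xi+\eta)\cdot t}\,e^{-i\xi\cdot h}\,\bigl[\hat a(\xi),e^{-i\eta\cdot h}\bigr]\,\hat b(\eta)\,d\xi\,d\eta .$$
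By Lemma 3 and dominated convergence, this tends to $0$ uniformly in $t$ as $\operatorname{Lip}(h)\to0$. The left side equals $(1+a^h)(1+b^h)-1$, because $a+b+ab=0$. The same holds with $a$ and $b$ exchanged.

Hence there is $\varepsilon>0$ such that $1+a^h$ is invertible for every bounded $\varepsilon$-Lipschitz $h$. For such $h$, the path $1+a^{sh}$, $0\le s\le1$, shows that
$$[1+a]=[1+a^h].$$

**Step 2: the choice of $h$.** Take $r\ge\max(1,R,2\sqrt m/\varepsilon)$. Cover $X$ by uniformly bounded $5r$-disjoint families $\mathcal U_0,\dots,\mathcal U_m$. The $2r$-neighbourhoods of the members of $\mathcal U_j$ form a sparse family $\mathcal V_j$. Put
$$\delta_j(x)=\min\Bigl(1,\tfrac1r\,d\bigl(x,{\textstyle\bigcup}\,\mathcal U_j\bigr)\Bigr),\qquad h_j=\delta_j-\delta_0,\qquad h=(h_1,\dots,h_m).$$
Then $h$ is bounded and $\varepsilon$-Lipschitz.

For $t\in\mathbb R^m$, set $t_0=0$, and let $\sigma(t)\subset\{0,\dots,m\}$ be the set of indices $j$ at which $t_j$ is minimal. Put $A_\sigma=\bigcap_{j\in\sigma}A[\mathcal V_j]$. We claim that $a^h$ belongs to the closed subalgebra
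$$M=\{f\in C_0(\mathbb R^m,A): f(t)\in A_{\sigma(t)}\text{ for all }t\}.$$

Suppose that $a^h(t)$ joins $x$ to $y$, and let $j\in\sigma(t)$. By (1), $t-h(x)\in Q$ and $d(x,y)\le r$. Choose $k$ with $x\in\bigcup\mathcal U_k$. Then $\delta_k(x)=0$, so
$$\delta_j(x)=h_j(x)-h_k(x)<t_j-t_k+1\le1 .$$
Thus $x$ is within $r$ of a member of $\mathcal U_j$. Hence $x$ and $y$ lie in a common member of $\mathcal V_j$, which proves the claim.

By (b), $1+a^h$ is invertible over the unitization of $M$. So our class comes from $K_1(M)$.

**Step 3: $M$ is acyclic.** For nonempty $\sigma$, the cell $G_\sigma=\{t:\sigma(t)=\sigma\}$ is a relatively open convex cone, hence homeomorphic to a Euclidean space. By (a) and the hypothesis, $C_0(G_\sigma,A_\sigma)$ is acyclic.

List the finitely many cells in order of nondecreasing $|\sigma|$. The union of the first $k$ cells is open, because $\sigma(t')\subset\sigma(t)$ for $t'$ near $t$. Let $M_k$ be the ideal of functions in $M$ that vanish outside this union. If $G_\sigma$ is the $k$-th cell, restriction gives an exact sequence
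$$0\to M_{k-1}\to M_k\to C_0(G_\sigma,A_\sigma)\to0 .$$
For surjectivity, note that $G_\sigma$ is closed in the open set $O=\{t:\sigma(t)\subset\sigma\}$. So every element of $C_0(G_\sigma,A_\sigma)$ extends to an element of $C_0(O,A_\sigma)\subset M_k$.

Since $M_0=0$, the six-term sequence shows that every $M_k$ is acyclic. In particular $M$ is acyclic. ∎

## 3. Products of compact operators

Let $(Y,\nu)$ be a countable measure space in which every point has positive rational mass and every positive rational occurs infinitely often. It is unique up to isomorphism. For a single exponent the masses play no role, since a diagonal isometry identifies $L^q(Y)$ with $\ell^q$. They are convenient when two exponents are used together.

Let $1<p<\infty$, and let $S=\{p\}$ or $S=\{2,p\}$. Let $\mathcal K_S$ be the algebra of matrices that are compact on $L^q(Y)$ for each $q\in S$, with the maximum of the operator norms. Finite matrices are dense in $\mathcal K_S$, because the finite coordinate projections converge strongly to $1$ on $L^q$ and on its dual. So rank identifies $K_0(\mathcal K_S)$ with $\mathbb Z$.

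**Proposition 4.** *Let $P=\prod_{i\in I}\mathcal K_S$. Then $K_1(P)=0$, and rank is an isomorphism $K_0(P)\to\mathbb Z^I$.*

We reduce to Hilbert space by two classical devices. The first is a form of the Johnson–Jones change of density [JJ].

**Lemma 5.** *Let $p>2$, let $F$ be a finite set, and let $T_1,\dots,T_l$ be contractions of $\ell^p(F)$. There is a probability measure $\mu$ on $F$ with positive masses such that, after identifying $\ell^p(F)$ with $L^p(\mu)$ by $x\mapsto\mu^{-1/p}x$, each $T_j$ has norm at most $\sqrt{l+1}$ on $L^2(\mu)$.*

*Proof.* It suffices to find a diagonal matrix $w\ge0$ for which
$$G(w)=(l+1)w-\sum_jT_j^*wT_j$$
is positive definite. Then $w>0$, and we take $\mu^{1-2/p}$ proportional to $w$.

Suppose there is no such $w$. Separate the convex cone $\{G(w)\}$ from the open cone of positive definite matrices. This gives a nonzero matrix $\sum_kx_kx_k^*$ whose trace pairing with every $G(w)$ is nonpositive. Thus, pointwise on $F$,
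$$(l+1)\sum_k|x_k|^2\le\sum_j\sum_k|T_jx_k|^2 .$$
For independent standard complex Gaussians $g_k$, the quantity $\|\sum_k|x_k|^2\|_{p/2}^{p/2}$ is a fixed multiple of $\mathbb E\|\sum_kg_kx_k\|_p^p$. So it does not increase when $x_k$ is replaced by $T_jx_k$. Taking $\ell^{p/2}$ norms in the display gives $l+1\le l$, a contradiction. ∎

The second device is Rosenthal's inequality [R]. For $p>2$ and independent copies $\xi_1,\dots,\xi_N$ of a mean-zero random variable $\xi$, it states that
$$\|\xi_1+\dots+\xi_N\|_p\le C_p\bigl(N^{1/2}\|\xi\|_2+N^{1/p}\|\xi\|_p\bigr).$$

Given a finite probability space $(F,\mu)$ with positive masses, put $\Omega_0=F$ and $J_0=1$. For $N\ge1$, give $\Omega_N=(F\times\{\pm1\})^N$ the product probability measure, with uniform signs, and define
$$(J_Nf)(\omega_1,\epsilon_1,\dots,\omega_N,\epsilon_N)=N^{-1/2}\sum_{j=1}^N\epsilon_jf(\omega_j).$$
Each $J_N:L^2(F)\to L^2(\Omega_N)$ is an isometry. So $\rho_N(a)=J_NaJ_N^*$ defines a homomorphism on the matrices indexed by $F$. We write $\|a\|_q$ for the $L^q$ operator norm.

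**Lemma 6.** *Let $p>2$. There is a constant $C$, depending only on $p$, such that for $q\in\{2,p\}$:*

1. *$\|\rho_N(a)\|_q\le C\max(\|a\|_2,\|a\|_p)$ for all $N$;*
2. *$\|J_{N'}J_N^*\|_q\le C$ whenever $|N-N'|=1$;*
3. *$\|\rho_N(a)\|_q\le C\|a\|_2$ for all $a$, once $N$ is large enough in terms of $\mu$ and $p$.*

*Proof.* The case $q=2$ is clear. Put $\gamma=\frac12-\frac1p$ and $|f|_N=\|f\|_2+(N+1)^{-\gamma}\|f\|_p$. We claim that
$$\|J_Nf\|_p\le C_p'\,|f|_N,\qquad |J_N^*g|_N\le2\|g\|_p .$$
For $N=0$ both are clear, so let $N\ge1$. The first is Rosenthal's inequality. For the second, $\|J_N^*g\|_2\le\|g\|_2\le\|g\|_p$. Also $J_N$ has norm at most $\sqrt N$ on $L^1$, so $J_N^*$ has norm at most $\sqrt N$ on $L^\infty$. By Riesz–Thorin, $J_N^*$ has norm at most $N^\gamma$ on $L^p$. This proves the claim.

The three assertions now follow, respectively, from the inequalities $|af|_N\le\max(\|a\|_2,\|a\|_p)|f|_N$, $\ |f|_{N'}\le2|f|_N$, and $|f|_N\le2\|f\|_2$. The last holds for large $N$ because $F$ is finite. ∎

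The telescoping argument below is a form of the finite-dimensional decomposition method. See [JS] for closely related results on complemented subspaces of $\ell^p_n$.

*Proof of Proposition 4.* Coordinate projections show that rank is onto. Let $\zeta$ be a class in $K_1(P)$, or a class of rank zero in $K_0(P)$. We must show that $\zeta=0$.

By continuity, $\zeta$ comes from a subalgebra $\prod_iM(F_i)\subset P$, where $M(F_i)$ denotes the matrices supported on a finite nonempty set $F_i\subset Y$.

A product $H$ of matrix $C^*$-algebras has $K_1(H)=0$, since unitaries have uniformly bounded logarithms. Rank is injective on $K_0(H)$, since projections of equal rank are unitarily equivalent. This settles $p=2$. Taking adjoints for the pairing $\int fg\,d\nu$ is a rank-preserving anti-isomorphism that replaces $p$ by its conjugate exponent. So we may assume $p>2$.

Represent $\zeta$ by two idempotent matrices, or by an invertible matrix and its inverse. This involves finitely many elements of $\prod_iM(F_i)$. Choose probability measures $\mu_i$ on $F_i$, and identify $L^p(F_i,\nu)$ diagonally with $L^p(\mu_i)$, so that these elements are uniformly bounded on the spaces $L^2(\mu_i)$. If $S=\{2,p\}$, take $\mu_i=\nu/\nu(F_i)$. If $S=\{p\}$, use Lemma 5.

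Let $H=\prod_i\mathcal B(L^2(\mu_i))$. Let $D$ be the Banach algebra of families bounded in both the $L^2(\mu_i)$ and the $L^p(\mu_i)$ operator norms. Then $\zeta=\iota_*\zeta'$ for some $\zeta'\in K_*(D)$, where $\iota:D\to P$ is the inclusion. The image of $\zeta'$ in $K_*(H)$ is zero, by the Hilbert space case.

For each $i$, choose $n_i\ge1$ so that Lemma 6(3) holds for $(F_i,\mu_i)$ with $N=n_i$. Place the spaces $\Omega_1,\dots,\Omega_{n_i}$ in $Y$, disjoint from each other and from $\Omega_0=F_i$, as follows.

* If $S=\{2,p\}$, arrange that $\nu$ restricts on each $\Omega_N$ to $\nu(F_i)$ times its probability measure. This is possible because all the masses are rational.
* If $S=\{p\}$, place them arbitrarily and use diagonal isometries.

In both cases the matrices on $\bigsqcup_N\Omega_N$ embed in $\mathcal K_S$ with their $L^q$ operator norms preserved for all $q\in S$.

By Lemma 6, the formulas
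$$\beta(a)_i=\sum_{0<N<n_i}\rho_N(a_i),\qquad \rho(a)_i=\rho_{n_i}(a_i),$$
$$v_i=\sum_{0\le N<n_i}J_{N+1}J_N^*,\qquad v_i'=\sum_{0\le N<n_i}J_NJ_{N+1}^*$$
define homomorphisms $\beta,\rho:D\to P$ and elements $v,v'\in P$. Indeed, in each sum the blocks occupy disjoint rows and disjoint columns. We have
$$v'v(\iota+\beta)=\iota+\beta,\qquad v(\iota+\beta)v'=\beta+\rho .$$
Lemma 1 gives $\iota_*+\beta_*=\beta_*+\rho_*$, so $\iota_*=\rho_*$. By Lemma 6(3), $\rho$ factors through $D\to H$. Hence $\zeta=\rho_*\zeta'=0$. ∎

## 4. Proof of Theorem A

Let $Z=X_0\times Y$, with the product of counting measure and $\nu$, and let $\pi:Z\to X$ be the projection. Consider the matrices of finite propagation that are bounded and locally compact on $L^q(Z)$ for each $q\in S$. Let $B^S$ be their completion in the maximum of these operator norms. A diagonal isometry identifies $B^{\{q\}}$ with $B^q(X)$. The algebra $B^{\{2,p\}}$ is a variant of the dual Roe algebra of [ZZ].

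For each $q\in\{2,p\}$, we show that the natural map $j:B^{\{2,p\}}\to B^{\{q\}}$ is an isomorphism on $K$-theory. Equivalently, its mapping cone
$$A=\bigl\{(b,f)\in B^{\{2,p\}}\oplus C([0,1],B^{\{q\}}):f(0)=0,\ f(1)=j(b)\bigr\}$$
is acyclic. This cone is an algebra over $X$, with $\Lambda=\{2,p\}\sqcup[0,1]$. Density of the elements of finite propagation follows by piecewise linear approximation of $f$.

Let $\mathcal U$ be sparse, and discard the members that miss $X_0$. Each $\pi^{-1}(U)$ is isomorphic to $Y$ as a measure space. Since $X$ is proper, a bounded set meets only finitely many members of $\mathcal U$. So a bounded block diagonal matrix is locally compact exactly when its blocks are compact, and
$$B^S[\mathcal U]=\prod_{U\in\mathcal U}\mathcal K_S .$$
Thus $A[\mathcal U]$ is the mapping cone of the rank-preserving map $\prod\mathcal K_{\{2,p\}}\to\prod\mathcal K_{\{q\}}$. It is acyclic by Proposition 4. By Theorem 2, $A$ is acyclic. Therefore
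$$K_*(B^p(X))\xleftarrow{\ \cong\ }K_*(B^{\{2,p\}})\xrightarrow{\ \cong\ }K_*(B^2(X)).\qquad∎$$

## 5. Proof of Theorem B

This section does not use §§3–4. Fix $p\in[1,\infty)$.

### The statement

Let $(C_k)$ be an anti-Čech system for $X$. That is, $C_k$ is a locally finite cover by nonempty sets of diameter at most $R_k$, where $R_k\to\infty$, and every set of diameter at most $R_k$ lies in a member of $C_{k+1}$.

Let $N_k$ be the nerve of $C_k$, with the path metric that is the $\ell^1$ metric on each simplex. Its points are probability vectors $\mu$ on $C_k$. We call $V\in C_k$ a *vertex of $\mu$* if $\mu(V)>0$. Choose simplicial maps $\phi:N_k\to N_{k+1}$ with $V\subset\phi V$, and write $\phi$ also for their composites. These maps are $1$-Lipschitz for both the path metric and the $\ell^1$ norm.

Call $f:[0,\infty)\to B^p(N_k)$ *basic* if it is bounded and uniformly continuous, and its propagation $\operatorname{prop}f(t)$ in $N_k$ is bounded and tends to $0$. The localization algebra $B_L^p(N_k)$ is the closure of the basic functions. The conjecture states that evaluation at $0$ induces an isomorphism
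$$\varinjlim K_*(B_L^p(N_k))\longrightarrow\varinjlim K_*(B^p(N_k))\cong K_*(B^p(X)).$$
The connecting maps are induced by isometries covering $\phi$.

Evaluation has the bounded linear section $T\mapsto\max(1-t,0)\,T$. So it is onto, and the basic functions vanishing at $0$ are dense in its kernel $A_k$. By the six-term sequence, we must show that $\varinjlim K_*(A_k)=0$.

### The obstruction algebra is an algebra over $X$

Choose $X_0$ to meet every member of every $C_k$. Let $Z_k$ be the set of triples $(x,\mu,m)$, where $\mu\in N_k$ has rational coordinates, $x\in X_0$ lies in some vertex of $\mu$, and $m\in\mathbb N$. Put $\pi(x,\mu,m)=x$. The fibre over each rational $\mu$ is countably infinite, so we may realize $B^p(N_k)$ on $\ell^p(Z_k)$.

Embed $Z_k$ in $Z_{k+1}$ by an injection of the form $(x,\mu,m)\mapsto(x,\phi\mu,m')$. The resulting isometry covers $\phi$, and the connecting maps become inclusions. We record three facts.

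**(i)** A subset of $Z_k$ lies over a compact subset of $N_k$ exactly when it lies over a bounded subset of $X$, because $C_k$ is locally finite and uniformly bounded. So local compactness means the same over $N_k$ and over $X$.

**(ii)** A bound on propagation in $N_k$ gives a bound on propagation in $X$. Indeed, points of $N_k$ at distance less than $2$ share a vertex, and a path can be cut into steps of length at most $1$.

**(iii)** Let $l>k$, and suppose that $W\in C_l$ contains the closed $R_k$-ball about $x$. If $(x,\mu,m)\in Z_k$, then $\phi\mu$ lies in the closed star of $W$, because the vertices of $\mu$ have a common point in that ball. Moreover, any two points of this star satisfy
$$d(\mu,\mu')\le2\|\mu-\mu'\|_1\le4 .\tag{2}$$
To see this, pass through $W$ if $\min(\mu,\mu')=0$. Otherwise pass through the normalization of $\min(\mu,\mu')$, which lies in a common face and is within $\|\mu-\mu'\|_1$ of both points.

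These facts also explain the identification of the target of the assembly map. Let $B_k$ denote $B^p(X)$ realized on $\ell^p(Z_k)$. By (i) and (ii), $B^p(N_k)\subset B_k$. By (iii), each element of $B_k$ of finite propagation lies in some $B^p(N_l)$. So the two increasing unions have the same closure. By Lemma 1, the inclusion $B_k\subset B_{k+1}$ induces the same map on $K$-theory as the isomorphism given by a bijection $Z_k\to Z_{k+1}$ over $X$.

Let $Z=\bigcup Z_k$ and $A=\overline{\bigcup A_k}$. Then $K_*(A)=\varinjlim K_*(A_k)$. By (ii), $A$ is an algebra over $X$, with $\Lambda=[0,\infty)$. By Theorem 2, it remains to show that $A[\mathcal U]$ is acyclic for each sparse family $\mathcal U$.

The contraction $f\mapsto\sum_U1_Uf1_U$ preserves basic functions, by (i) and because a bounded set meets only finitely many $U$. So $A[\mathcal U]=\overline{\bigcup A_k[\mathcal U]}$, and the basic functions are dense in each $A_k[\mathcal U]$. The next lemma therefore completes the proof. It is a variant of Yu's Eilenberg swindle [Y].

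### The swindle

**Lemma 7.** *For every $k$ there is $l>k$ such that the inclusion $\iota:A_k[\mathcal U]\to A_l[\mathcal U]$ is zero on $K$-theory.*

*Proof.* Choose $l>k$ so that the closed $R_k$-neighbourhood of each $U\in\mathcal U$ lies in some $W_U\in C_l$. Let $Z'$ be the part of $Z_k$ over $\bigcup\mathcal U$. For $(x,\mu,m)\in Z'$ with $x\in U$, put
$$\mu_s=(1-s)\phi\mu+sW_U,\qquad0\le s\le1 .$$
By (iii), $\mu_s$ lies in the closed star of $W_U$. For two triples over the same $U$, (2) gives
$$d(\mu_s,\mu'_{s'})\le\min\bigl(4,\ 2(1-s)\,d(\mu,\mu')+4|s-s'|\bigr).\tag{3}$$

For integers $n\ge0$ and $j\ge1$, let $s(n,j)=\min(n/j,1)$. Choose injections $Z'\to Z_l$ of the form
$$(x,\mu,m)\mapsto(x,\mu_{s(n,j)},m'),$$
with pairwise disjoint images. Let $V_{n,j}:\ell^p(Z')\to\ell^p(Z_l)$ be the corresponding isometries.

Put $\alpha_j(t)=\cos\frac\pi2(t+1-j)$ if $t<j<t+2$, and $\alpha_j(t)=0$ otherwise. Then $\sum_j\alpha_j(t)^2=1$ for $t\ge0$. Define
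$$V_n(t)=\sum_j\alpha_j(t)V_{n,j},\qquad V(t)=(V_0(t),V_1(t),\dots):\ \bigoplus_{n\ge0}\ell^p(Z')\to\ell^p(Z_l),$$
where the direct sum is an $\ell^p$-sum. A prime on an operator will denote its transpose. The functions $V$ and $V'$ are Lipschitz in $t$ and have norm at most $2$. They commute with $\ell^\infty(X)$ and satisfy $V'V=1$.

Extend each $f\in A_k[\mathcal U]$ by zero to $t<0$. The extension is uniformly continuous, since $f(0)=0$. Let $\Sigma$ be the shift $n\mapsto n+1$ on the direct sum. For $0\le\theta\le1$, set
$$\Phi_\theta(f)(t)=V(t)\Bigl(\bigoplus_{n\ge0}f(t-n-\theta)\Bigr)V'(t),\qquad T=V\Sigma V' .$$
The function $\Phi_\theta(f)$ is uniformly continuous, vanishes at $0$, and has norm at most $4\|f\|$. It depends continuously on $\theta$. Its values are block diagonal for $\mathcal U$. They are locally compact, because only finitely many summands are nonzero at each time.

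We next check propagation in $N_l$. By (3), all these operators have propagation at most $4$. Let $t>0$, and let $j,j'$ be integers in $(t,t+2)$. Then
$$|s(n,j)-s(n',j')|\le\frac2t\quad\text{if }|n-n'|\le1,$$
$$1-s(n,j)\le\frac{\tau+3}{t}\quad\text{if }\tau=t-n-\theta\ge0 .$$
By (3), $T(t)$ and $T'(t)$ have propagation at most $8/t$. For basic $f$,
$$\operatorname{prop}\Phi_\theta(f)(t)\le\frac8t+\frac2t\sup_{0\le\tau\le t}(\tau+3)\operatorname{prop}f(\tau).$$
This tends to $0$, because $\operatorname{prop}f(\tau)$ is bounded and tends to $0$. Finally, $V_0(t)$ and $V_0'(t)$, regarded as operators on $\ell^p(Z_l)$ through the inclusion $Z'\subset Z_l$, have propagation $0$.

Thus $(\Phi_\theta)$ is a homotopy of homomorphisms $A_k[\mathcal U]\to A_l[\mathcal U]$, and $T,T',V_0,V_0'$ multiply $A_l[\mathcal U]$ into itself. Splitting off the summand $n=0$ gives the orthogonal decomposition
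$$\Phi_0=V_0\,\iota\,V_0'+T\,\Phi_1\,T' .$$
Since $V_0'V_0\iota=\iota$ and $T'T\Phi_1=\Phi_1$, Lemma 1 gives $(\Phi_0)_*=\iota_*+(\Phi_1)_*$. Homotopy invariance gives $(\Phi_0)_*=(\Phi_1)_*$. Hence $\iota_*=0$. ∎

This proves Theorem B.
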